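# Modulation of the LISA arms by an eccentric, Sun-perturbed Earth–Moon system: all the lunar harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, in closed form and at leading order in the small parameters, every monthly harmonic that the Earth–Moon (EM) system induces in the LISA arm lengths. The lunar orbit is eccentric, inclined and perturbed by the Sun, and the constellation may drift and flex. We show that the leading terms of all harmonics obey an exactly solvable reduction of Hill's equations, which gives a generalized Kepler equation. The spectrum decays by a factor $\kappa\simeq0.15$ per harmonic, against $0.0073$ for the circular Moon of Cerdonio *et al.* We prove that the same constant governs the complex-time singularities of the exact lunar motion in the limit of weak perturbations.

We then evaluate the strongest lines. The second harmonic of the circular model is confirmed. The first, third, fourth, fifth and sixth are larger than previously calculated, by factors of about 40, 5, 40, 500 and 5000, and most of their lines lie at different frequencies. A calibration of LISA based on the Moon must therefore use this spectrum.

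## 1. Introduction

LISA is a triangle of three free-falling spacecraft that trails the Earth by an angle $\phi_0\simeq20^\circ$, at a distance $r_g=2R_0\sin(\phi_0/2)$, with $R_0=1$ AU. Its arm length $L$ was $5\times10^9$ m in the original design and is $2.5\times10^9$ m in the present one.

The EM system disturbs the arms in two ways. Its total mass drives a resonance at the annual frequency $\omega_0$, which has been studied in detail and is now part of the trajectory design [1–5]. Its internal motion produces lines near the multiples of the synodic frequency $\omega_M$.

Cerdonio *et al.* [1] calculated the first six of these harmonics, with a stated accuracy of 30%, and proposed them as a calibration signal. They assumed a rigid constellation and a circular lunar orbit in the ecliptic. The later optimizations [4,5] address the slow evolution of the triangle. Spectral studies exist for the geocentric detector TianQin [6,7], but it lies inside the lunar orbit, where the Moon acts as a separate point mass. We know of no calculation of the lunar lines of a heliocentric constellation that goes beyond [1].

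In the circular model, the $N$th harmonic ($N\ge2$) comes from the multipole of order $N$. Each further harmonic then costs a factor $\varepsilon=a/r_g\simeq0.0074$, where $a$ is the Earth–Moon distance. However, a power of the lunar eccentricity $e\simeq0.055$ also raises the harmonic by one. The solar tide raises it by two at the cost of $m^2$, where $m=\omega_0/\omega_M\simeq0.081$. Both parameters are much larger than $\varepsilon$, so the high harmonics are overtones of the quadrupole, of high order in $e$ and $m$.

Classical lunar theory produces such terms one at a time, by recursion [8–10]. Here we sum the leading ones to all orders. The main results are the formula (14)–(15) for every harmonic of the arm length, and the decay factor (17).

We use several classical tools: averaging [11], the d'Alembert ordering of the lunar inequalities [9], and the Darboux method, which obtains high-order coefficients from complex singularities [12]. Integrable potentials depending on $x+iy$ are also familiar [13]. To our knowledge, the generalized Kepler equation (12) and its consequences are new.

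Section 2 gives the response of the test masses to a rapidly varying force. Section 3 describes the near field and solves for the lunar harmonics. In Section 4 we obtain the modulation of the arms, its decay rate and the line amplitudes. Section 5 discusses the accuracy and the neglected effects, and Section 6 concludes.

## 2. Perturbative dynamics of the test masses

### 2.1 Response along arbitrary orbits

As reference we take the trajectories of the test masses in a Solar System where the EM system is a point mass at its barycentre. They contain the resonance, the drift, the flexing and the planetary perturbations. We assume only that they vary on the time scale $1/\omega_0$ and stay at a distance of order $r_g$ from the Earth.

Let $\mathbf d_i$ be the position of test mass $i$ relative to the EM barycentre, and $\mathbf n_{ij}$ the unit vector from $i$ to $j$. Let $\nabla\Phi$ be the EM force per unit mass, with the monopole removed. To first order in $\Phi$, the displacements $\mathbf y_i$ in an inertial frame satisfy

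$$\ddot{\mathbf y}_i=T_i(t)\,\mathbf y_i+\nabla\Phi(\mathbf d_i,t),\qquad \Delta L_{ij}=\mathbf n_{ij}\cdot(\mathbf y_j-\mathbf y_i), \tag{1}$$

where $T_i=O(\omega_0^2)$ is the tidal tensor along the reference trajectory.

Consider a force $\mathbf f(t)\,\mathrm e^{i\vartheta(t)}$ with $\dot\vartheta=\omega\gg\omega_0$, where $\mathbf f$ and $\omega$ vary on the annual scale. Define

$$\mathbf y^{(0)}=-\frac{\mathbf f}{\omega^2},\qquad 
\mathbf y^{(k+1)}=\frac{2i\omega\dot{\mathbf y}^{(k)}+i\dot\omega\,\mathbf y^{(k)}+\ddot{\mathbf y}^{(k)}-T\mathbf y^{(k)}}{\omega^2}. \tag{2}$$

Each step gains a factor $O(\omega_0/\omega)$. By substitution, $\mathrm e^{i\vartheta}\sum_{k<J}\mathbf y^{(k)}$ solves the equation of motion with a residual force $\omega^2\mathbf y^{(J)}\mathrm e^{i\vartheta}$. Over a fixed number of years, every solution therefore equals this one plus a slowly varying free solution, up to an error of arbitrarily high order in $\omega_0/\omega$.

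### 2.2 Response in the Hill–Clohessy–Wiltshire (HCW) frame

For the rigid constellation of [1,14], linearized in $L$, the response can be found exactly. We take $x$ radially outward, $y$ along the orbital velocity and $z$ normal to the ecliptic. In units $\omega_0=1$ the HCW equations are

$$\ddot x-2\dot y-3x=f_x,\qquad \ddot y+2\dot x=f_y,\qquad \ddot z+z=f_z .$$

A force $\mathbf f\,\mathrm e^{i\lambda t}$ with $\lambda\ne0,\pm1$ produces the displacement $\mathsf R(\lambda)\mathbf f\,\mathrm e^{i\lambda t}$, where

$$\mathsf R(\lambda)=-\frac1{\lambda^2(\lambda^2-1)}\begin{pmatrix}\lambda^2&-2i\lambda&0\\ 2i\lambda&\lambda^2+3&0\\0&0&\lambda^2\end{pmatrix}. \tag{3}$$

The direction of an arm is

$$\mathbf n=\tfrac12\sum_{\sigma=\pm1}\mathbf h_\sigma \mathrm e^{i\sigma\psi},\qquad \mathbf h_\sigma=\left(\tfrac12,\ i\sigma,\ \tfrac{\sqrt3}2\right).$$

Here $\psi=\omega_0t+\text{const}$, and the constants of the three arms differ by $2\pi/3$. A component $\Gamma\mathrm e^{i\nu\omega_0t}$ of the tensor $\nabla\nabla\Phi$ exerts the differential force $L\Gamma\mathbf n\,\mathrm e^{i\nu\omega_0t}$. Hence

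$$\Delta L=\frac{L\,\mathrm e^{i\nu\omega_0t}}{4\omega_0^2}\sum_{\sigma,\sigma'=\pm1}\mathrm e^{i(\sigma+\sigma')\psi}\;\mathbf h_{\sigma'}^{\mathsf T}\,\mathsf R(\nu+\sigma)\,\Gamma\,\mathbf h_\sigma . \tag{4}$$

Each line of the field gives a triplet, at $\nu\omega_0$ and $(\nu\pm2)\omega_0$. Equation (4) holds for any lunar orbit.

## 3. Gravitational near field of the EM system

### 3.1 Multipole expansion

The Earth and the Moon are point masses $M_1$ and $M_2$, with $M=M_1+M_2$. We use rotating axes, the first of which points from the EM barycentre to the Sun. In these axes the Earth–Moon vector $\mathbf s$ and the field point $\mathbf d$ are described by

$$s_x+is_y=au,\qquad v=\bar u,\qquad s_z=az,\qquad w=d_x+id_y,\qquad d=|\mathbf d|.$$

Expanding the two Newtonian potentials about the barycentre gives

$$\Phi=G\sum_{n\ge2}\frac{\mu_n}{n!}\left[-a\left(u\,\partial_w+v\,\partial_{\bar w}+z\,\partial_{d_z}\right)\right]^n\frac1d,\qquad 
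\mu_n=M_2\Big(\frac{M_1}M\Big)^n+M_1\Big(-\frac{M_2}M\Big)^n. \tag{5}$$

We shall use the identity

$$\frac{(-\partial_w)^n}{n!}\,\frac1d=\frac{k_n\,\bar w^n}{d^{2n+1}},\qquad k_n=\frac{1}{4^{n}}\binom{2n}{n}.$$

### 3.2 Harmonics of the lunar motion

The Moon obeys Hill's equations [8]. We measure time in units of $1/\omega_M$, with $GM=(\omega_M+\omega_0)^2a^3$. Then

$$\ddot u+2im\dot u=-(1+m)^2\frac u{r^3}+\frac32m^2(u+v),\qquad 
\ddot z+m^2z=-(1+m)^2\frac z{r^3}, \tag{6}$$

where $r^2=uv+z^2$, and $v$ satisfies the conjugate of the first equation.

As orbital elements we take the semimajor axis, the mean elongation $D$ from the Sun, the eccentricity vector $\xi$, and an analogous inclination vector $\eta$. The modulus of $\xi$ is the eccentricity, and its argument is minus the longitude of perigee counted from the Sun.

The only fast angle is $D$, so the one-frequency averaging theorem applies [11]. For every $J$ there is an analytic canonical change of elements, differing from the identity by $O(m^2)$, that removes $D$ from the equations up to $O(m^J)$. In the new, mean elements $a$ is constant and

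$$\dot D=1+O(m^2),\qquad \dot\xi=im\xi+O(m^2),\qquad \dot\eta=im\eta+O(m^2).$$

The identities below hold up to order $J$, which is arbitrary.

Put $\zeta=\mathrm e^{iD}$, $u=\zeta U$ and $v=V/\zeta$. We expand $U$, $V$ and $z$ in terms of the form $\zeta^N$ times a monomial in $m,\xi,\bar\xi,\eta,\bar\eta$. We call $N$ the *harmonic* of a term, and the total power of the monomial its *degree*. Up to degree one the motion is Keplerian:

$$U=1+\tfrac12\xi\zeta-\tfrac32\bar\xi\zeta^{-1},\qquad V=1-\tfrac32\xi\zeta+\tfrac12\bar\xi\zeta^{-1},\qquad z=\eta\zeta+\bar\eta\zeta^{-1}. \tag{7}$$

The time derivative equals $\partial_D$ plus an operator that preserves the harmonic and raises the degree. Thus (6) becomes

$$\begin{aligned}
(\partial_D+i)^2U+U/r^3&=\tfrac32m^2\zeta^{-2}V+\dots\\
(\partial_D-i)^2V+V/r^3&=\tfrac32m^2\zeta^{2}U+\dots\\
\partial_D^2z+z/r^3&=\dots
\end{aligned} \tag{8}$$

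The dots stand for $U,V,z,U/r^3,V/r^3,z/r^3$ acted on by operators that preserve the harmonic and raise the degree by at least one.

We first show that **every term has degree at least $|N|$**. This property holds in (7). It is preserved by products, by analytic functions and by all the operations in (8).

Suppose it holds below degree $k\ge2$. The terms of degree $k$ enter (8) only through the linearization about $U=V=1$, $z=0$. On the harmonic $N$ this acts on $z$ as $1-N^2$, and on $(U,V)$ as

$$-\begin{pmatrix}(N+1)^2+\frac12&\frac32\\ \frac32&(N-1)^2+\frac12\end{pmatrix},$$

whose determinant is $N^2(N^2-1)$. For $|N|>k$ these operators are invertible and the source terms vanish. The unknown terms then vanish too, which completes the induction.

Call a term *extremal* if its degree equals $N$. A product is extremal exactly when all its factors are, so taking the extremal part commutes with products and analytic functions. The dots in (8) and the term $m^2\zeta^{-2}V$ have no extremal part.

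Denote extremal parts by hats, with $\hat u=\zeta\hat U$ and $\hat v=\hat V/\zeta$, and write a prime for $\partial_D$. We obtain the closed system

$$\hat u''=-\frac{\hat u}{\hat r^3},\qquad \hat v''=-\frac{\hat v}{\hat r^3}+\frac32m^2\hat u,\qquad \hat z''=-\frac{\hat z}{\hat r^3},\qquad \hat r^2=\hat u\hat v+\hat z^2. \tag{9}$$

The series $\hat U,\hat V,\hat z$ contain only non-negative powers of $\zeta$. By the invertibility just used, (7) and (9) determine them uniquely.

### 3.3 A generalized Kepler equation

The inclination can be eliminated from (9). The series $\hat z-\eta\hat u$ solves the same linear equation as $\hat u$ and has no term below $\zeta^2$. Its lowest term would be annihilated by $1-N^2$, so $\hat z=\eta\hat u$. Therefore $\hat r^2=\hat u\tilde v$, where $\tilde v=\hat v+\eta^2\hat u$ obeys the same equation as $\hat v$.

Differentiation shows that the following energy is constant, and its value follows from the $\zeta^0$ term:

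$$\tfrac12\hat u'\tilde v'-\frac1{\hat r}-\frac38m^2\hat u^2=-\frac12 .$$

Let $P=\hat r\hat u'$. The first equation of (9) gives

$$P\,\frac{dP}{d\hat u}=\hat rP'=\hat r\hat r'\hat u'-\frac{\hat u}{\hat r}.$$

Substituting $\tilde v=\hat r^2/\hat u$ in the energy shows that the right-hand side equals $P^2/(2\hat u)-\hat u/2+\frac38m^2\hat u^3$. Consequently

$$\frac{d}{d\hat u}\frac{P^2}{\hat u}=-1+\frac34m^2\hat u^2 .$$

Since $P=i\zeta+O(\zeta^2)$, the integration constant vanishes, and

$$P=i\hat u\,C(\hat u),\qquad C(u)=\sqrt{1-m^2u^2/4}. \tag{10}$$

We now insert $\hat r=P/\hat u'$ in the first equation of (9), which becomes

$$\frac{d}{d\hat u}\frac1{\hat u'}=\frac{\hat u}{P^3}=\frac{i}{\hat u^2C^3}.$$

The derivative of $(2C-1/C)/u$ is $-1/(u^2C^3)$. Hence

$$\frac{d\ln\zeta}{d\hat u}=\frac{2C-1/C}{\hat u}-\frac\xi2, \tag{11}$$

where the constant is fixed by $\hat u=\zeta+\frac12\xi\zeta^2+\dots$ A last integration gives

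$$\boxed{\ \hat u=\zeta\,g(\hat u),\qquad g(u)=\frac{1+C(u)}2\,\exp\!\Big[\frac{\xi u}2+2-2C(u)\Big].\ } \tag{12}$$

For $m=0$ this is the extremal part of Kepler's equation. Equations (10) and (11) also give $\hat r=C\,(1-\hat u\,g_u/g)$, where $g_u=dg/du$.

Let $[u^k]$ denote the coefficient of $u^k$. By the Lagrange inversion formula,

$$\hat u^n=\sum_{N\ge n}c_{n,N}\,\zeta^N,\qquad c_{n,N}=\frac nN\,[u^{N-n}]\,g(u)^N. \tag{13}$$

Each $c_{n,N}$ is a homogeneous polynomial of degree $N-n$ in $\xi$ and $m$. The first ones follow from

$$\ln g=\tfrac12\xi u+\tfrac3{16}m^2u^2+\tfrac5{512}m^4u^4+\tfrac7{6144}m^6u^6+\dots$$

As a check, for $\xi=0$ we find

$$c_{1,3}=\tfrac3{16}m^2,\qquad c_{1,5}=\tfrac{25}{256}m^4,\qquad c_{1,7}=\tfrac{833}{12288}m^6 .$$

These are the leading terms of the coefficients $a_1/a_0$, $a_2/a_0$ and $a_3/a_0$ that Hill obtained by recursion for his variational orbit [8].

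## 4. Perturbation of the LISA arms due to the EM system

### 4.1 All the harmonics

We assign degree one to $\varepsilon$ as well, and set $\delta=\max(\varepsilon,m,|\xi|,|\eta|)$. A term of (5) is proportional to $\varepsilon^n\zeta^{p-q}U^pV^qz^{n-p-q}$. Its expansion has degree at least $|N|$ in the harmonic $N$, and it has an extremal part only if $p=n$.

For each fixed $N\ge2$, the coefficient of $\mathrm e^{iND}$ in $\Phi$ is therefore

$$\Phi_N(\mathbf d)=\frac Gd\sum_{n=2}^N\mu_nk_n\Big(\frac{a\bar w}{d^2}\Big)^n\,\frac nN\,[u^{N-n}]\,g(u)^N, \tag{14}$$

up to $O(\delta^{N+1})\,G\mu_2/r_g$. Its spatial derivatives obey the corresponding estimates.

This coefficient varies on the annual scale, so (2) applies with $\vartheta=ND$, and the corrections to $\mathbf y^{(0)}$ raise the degree. Restoring physical units, **the $N$th harmonic of the arm length is**

$$\boxed{\ \Delta L_{ij}^{(N)}=-\frac{2}{N^2\omega_M^2}\,\mathrm{Re}\Big\{\mathrm e^{iND}\;\mathbf n_{ij}\cdot\big[\nabla\Phi_N(\mathbf d_j)-\nabla\Phi_N(\mathbf d_i)\big]\Big\}+O\!\Big(\delta^{N+1}\frac{G\mu_2L}{\omega_M^2r_g^3}\Big).\ } \tag{15}$$

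The constellation need not be rigid or at a fixed distance from the Earth. The lunar inclination does not appear at this order. The first harmonic follows directly from (5) and (7).

The amplitude (14) is a homogeneous polynomial of degree $N$ in $\varepsilon$, $\xi$ and $m$. The circular model keeps only its term $\varepsilon^N$. For the real Moon the quadrupole term $\varepsilon^2c_{2,N}$ dominates, with

$$\begin{aligned}
c_{2,2}&=1,\qquad c_{2,3}=\xi,\qquad c_{2,4}=\xi^2+\tfrac38m^2,\qquad c_{2,5}=\tfrac{25}{24}\xi^3+\tfrac{15}{16}\xi m^2,\\
c_{2,6}&=\tfrac98\xi^4+\tfrac{27}{16}\xi^2m^2+\tfrac{59}{256}m^4,\\
c_{2,7}&=\tfrac{2401}{1920}\xi^5+\tfrac{343}{128}\xi^3m^2+\tfrac{119}{128}\xi m^4,\\
c_{2,8}&=\tfrac{64}{45}\xi^6+4\xi^4m^2+\tfrac{77}{32}\xi^2m^4+\tfrac{529}{3072}m^6 .
\end{aligned} \tag{16}$$

### 4.2 Decay of the harmonics

From (11),

$$\frac{u\,g_u}{g}=\frac{\xi u}2+2(1-C)+\Big(\frac1C-1\Big).$$

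The right-hand side has non-negative Taylor coefficients in $\xi$, $m$ and $u$, and so has $g$. It follows that $|c_{n,N}(\xi)|\le c_{n,N}(|\xi|)$. At a given eccentricity, all the coefficients are largest when the line of apsides points to the Sun.

Take $\xi\ge0$. The function $ug_u/g$ increases from $0$ to $\infty$ on $0\le u<2/m$, so it equals one at a single point $u_*$. Writing $u_*=(2/m)\sin2\chi$ and $\kappa=g(u_*)/u_*$, we get

$$\boxed{\ \tan4\chi=\frac{2m}{\xi},\quad 0<\chi\le\frac\pi8,\qquad \kappa=\frac m4\cot\chi\,\exp\!\Big(4\sin^2\chi+\frac\xi m\sin2\chi\Big).\ } \tag{17}$$

We can now use the inverse-function theorem of singularity analysis [12, Theorem VI.6]. It applies to $\hat u=\zeta g(\hat u)$ when $g$ is nonlinear, has non-negative coefficients and $g(0)>0$, and $ug_u=g$ has a root inside its disc of convergence. It states that $\hat u$ has radius of convergence $1/\kappa$, with a square-root branch point at $\zeta=1/\kappa$, where $\hat u=u_*$. For $\xi>0$ this is the only singularity on the circle of convergence, and

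$$c_{n,N}\sim n\,u_*^{\,n-1}\sqrt{\frac{g(u_*)}{2\pi g_{uu}(u_*)}}\;\frac{\kappa^N}{N^{3/2}}\qquad(N\to\infty). \tag{18}$$

The quadrupole contribution to (15) thus decreases as $\kappa^NN^{-7/2}$. The sum of all multipoles, $\sum_n\mu_nk_n(a\bar w\hat u/d^2)^n$, is analytic for $|\hat u|\le u_*$ if $au_*<d$. It then introduces no nearer singularity.

For $m\to0$, equation (17) gives $\kappa=1.359\,\xi$, the small-eccentricity Keplerian value. For $\xi=0$ it gives

$$\kappa=\tfrac14(1+\sqrt2)\,\mathrm e^{2-\sqrt2}\,m=1.084\,m .$$

The solar tide alone therefore makes the decay about twelve times slower per harmonic than in the circular model, where the factor is $\varepsilon M_1/M=0.0073$.

For the Moon, $m=0.08085$ and the largest value of $|\xi|$ is $0.066$ (Section 4.4). Then $\chi=16.95^\circ$, $u_*=13.8$, $\varepsilon u_*=0.10$, and

$$\kappa=0.147 .$$

### 4.3 Decay rate for the exact lunar motion

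Equation (18) concerns the leading coefficient of each harmonic. We now check that the terms of higher degree cannot change the rate. The exponential decay of a spectrum is set by the distance of the nearest singularity from the real time axis, so we locate that singularity for the exact solutions of (6).

Let $m\to0$ with $\xi,\eta=O(m)$, and fix $\rho<1$. Choose any real epoch as $t=0$ and freeze $\xi$ and $\eta$ at their values there. Put $\zeta=\mathrm e^{i(D(0)+t)}$ and $\kappa=\kappa(|\xi|,m)$, which is of order $m$. Below, $K$ denotes constants independent of $m$.

Let $Z$ collect $U-1$, $V-1$, $z$ and their first derivatives. Equations (6) take the form

$$\dot Z=AZ+Q(Z)+m^2\zeta^2S(Z)+F, \tag{19}$$

where $A$ is constant, $Q=O(|Z|^2)$ and $S$ is affine. Dropping $F$ gives (9). For $|\zeta|\ge1$ we have $|F|\le K(m|Z|+m^2)$, as long as $Z$ is bounded and $r$ stays away from zero. The matrix $A$ has the semisimple eigenvalues $\pm i$ and a double zero, so $\|\mathrm e^{-i\tau A}\|\le K\mathrm e^\tau$ for $\tau\ge0$.

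The extremal solution $\hat Z$ depends only on $m\zeta$, $\xi/m$ and $\eta/m$. For $|\zeta|\le\rho/\kappa$, positivity of the coefficients keeps $|\hat u|$ below $u_*$ and $|\hat ug_u/g|$ below one, uniformly. There $\hat Z$ is analytic, $\hat r$ is bounded away from zero, and $|\hat Z|\le Km|\zeta|$.

Let $Z_-=O(m/|\zeta|)$ be the contribution of $\bar\xi$ and $\bar\eta$ to (7). It solves $\dot Z_-=AZ_-$. The difference $W=Z-\hat Z-Z_-$ is $O(m^2)$ at $t=0$.

We follow the line $t=-i\tau$, with $1\le\mathrm e^\tau\le\rho/\kappa$. As long as $|W|$ is less than a small fixed multiple of $m\mathrm e^\tau$, subtracting the equations gives

$$|\dot W-AW|\le K\big(m\,\mathrm e^\tau|W|+m^2\mathrm e^\tau\big).$$

Variation of constants then yields

$$\mathrm e^{-\tau}|W(\tau)|\le Km^2(1+\tau)+K\int_0^\tau m\,\mathrm e^{\tau'}\,\big(\mathrm e^{-\tau'}|W(\tau')|\big)\,d\tau'.$$

The integral of $m\mathrm e^{\tau'}$ is bounded, so Gronwall's inequality gives

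$$|W|\le Km^2(1+\tau)\,\mathrm e^\tau=O\big(m\ln(1/m)\big). \tag{20}$$

For small $m$ this improves the assumed bound on $W$, so it holds on the whole segment. The exact solution is thus analytic down to the depth $\ln(\rho/\kappa)$. The upper half-plane follows by complex conjugation.

Now take an epoch with perigee at new Moon, meaning that $D(0)=0$ and $\xi/m$ tends to a non-negative number. Choose $\rho$ close to one, and continue the solution around the circle centred at $t_*=-i\ln(1/\kappa)$ that passes through $-i\ln(\rho/\kappa)$.

The extremal solution is regular on this circle. It returns with a different value of $\hat U$, because $t_*$ is a square-root branch point. On the circle the exact and extremal equations differ by $O(m)$, and by (20) their initial data differ by $o(1)$. By continuous dependence, the exact $U$ also returns with a different value, so it cannot be analytic in the enclosed disc.

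Since $\rho$ is arbitrarily close to one, we conclude that **the exact lunar motion is analytic up to the imaginary time**

$$\omega_M^{-1}\big[\ln(1/\kappa)-o(1)\big], \tag{21}$$

**and this bound is attained when perigee occurs at new Moon.** In particular, the Fourier coefficients of Hill's periodic orbit satisfy

$$\limsup_{N\to+\infty}|U_N|^{1/N}=\big(1+o(1)\big)\,\tfrac14(1+\sqrt2)\,\mathrm e^{2-\sqrt2}\,m .$$

### 4.4 Amplitudes of the lines

To compare with [1] we return to the rigid constellation and use the exact response (4). In the HCW frame, $\mathbf d$ has azimuth $\theta=(\phi_0-\pi)/2$. For planar lunar motion, the term of (5) containing $u^pv^q$ is, at the centre of LISA,

$$\Phi_{pq}=\frac{G\mu_{p+q}}{r_g}\,\varepsilon^{p+q}k_pk_q\,\mathrm e^{i(p-q)\theta}u^pv^q .$$

In the ecliptic it depends on position as $w^{-p-1/2}\bar w^{-q-1/2}$, and Laplace's equation gives its second vertical derivative. For vectors $\mathbf X,\mathbf Y$ with HCW components $X^\pm=X_x\pm iX_y$, we obtain

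$$\mathbf X^{\mathsf T}(\nabla\nabla\Phi_{pq})\mathbf Y=\frac{\Phi_{pq}}{r_g^2}\Big[-\alpha\mathrm e^{-i\phi_0}X^+Y^+-\gamma\mathrm e^{i\phi_0}X^-Y^-+\beta\,(X^+Y^-+X^-Y^+-4X_zY_z)\Big], \tag{22}$$

where

$$\alpha=(p+\tfrac12)(p+\tfrac32),\qquad\beta=(p+\tfrac12)(q+\tfrac12),\qquad\gamma=(q+\tfrac12)(q+\tfrac32).$$

The strongest member of each triplet is the lower one, $\sigma=\sigma'=-1$. With $\lambda=\nu-1$, we take $\mathbf Y=\mathbf h_{-1}$ and $\mathbf X^{\mathsf T}=-\lambda^2(\lambda^2-1)\,\mathbf h_{-1}^{\mathsf T}\mathsf R(\lambda)$. Their components are

$$(Y^+,Y^-,Y_z)=\big(\tfrac32,\,-\tfrac12,\,\tfrac{\sqrt3}2\big),$$

$$(X^+,X^-,X_z)=\big(\tfrac32(\lambda^2+2\lambda+2),\,-\tfrac12(\lambda^2-2\lambda+6),\,\tfrac{\sqrt3}2\lambda^2\big).$$

Suppose that $u^pv^q$ contains the line $b_{pq}\mathrm e^{i\nu\omega_0t}$. Each arm then oscillates at the frequency $(\nu-2)\omega_0$ with amplitude

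$$2\mathcal A\,\Big|\sum_{p,q}\frac{\mu_{p+q}}{\mu_2}\,\varepsilon^{p+q-2}k_pk_q\,\mathrm e^{i(p-q)\theta}\,b_{pq}H_{pq}\Big|,\qquad \mathcal A=\frac{G\mu_2a^2L}{\omega_0^2r_g^5}, \tag{23}$$

where

$$H_{pq}=\frac{9\alpha\,\mathrm e^{-i\phi_0}(\lambda^2+2\lambda+2)+6\beta\,(3\lambda^2+4)+\gamma\,\mathrm e^{i\phi_0}(\lambda^2-2\lambda+6)}{16\lambda^2(\lambda^2-1)} .$$

We use the geometry of [1], $L=5\times10^9$ m and $\phi_0=20^\circ$. With $a=3.844\times10^8$ m and $G\mu_2=4.843\times10^{12}\ \mathrm{m^3\,s^{-2}}$, we have $\mathcal A=0.238$ m.

It remains to specify $\xi(t)$. By (7), the first harmonic of the lunar longitude is $2\,\mathrm{Im}(\xi\zeta)$. Its main observed terms are $6.289^\circ\sin l$ and the evection $1.274^\circ\sin(2D-l)$, where $l$ is the mean anomaly [15]. Therefore

$$\xi=e\,\mathrm e^{i(l-D)}+e_v\,\mathrm e^{-i(l-D)},\qquad e=0.0549,\qquad e_v=0.0111. \tag{24}$$

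The rates of $D$ and $l$ are $12.369\,\omega_0$ and $13.256\,\omega_0$.

Inserting (24) in (16) splits the harmonic $N$ into lines with arguments $(N-j)D+jl$. For example, the line $4D+2l$ has

$$b_{20}=\tfrac{27}{16}e^2m^2+\tfrac92e^3e_v=4.15\times10^{-5}.$$

For $N=1$, equation (7) gives the line $2D-l$ with $b_{20}=-3e$ and $b_{11}=-e_v$.

**Table 1.** Strongest quadrupole line of each harmonic of $\Delta L_{ij}$, from (16), (23) and (24). The frequency is that of the lower member of the triplet. The circular model is (23) with $u=\mathrm e^{iD}$, at the frequency $N\omega_M-2\omega_0$. The values from [1] are the moduli of the entries $(N,-1)$ of its Table 2, for the arm 12.

| $N$ | Argument | Frequency (µHz) | $b_{20}$ | Amplitude (m) | Circular model (m) | Ref. [1] (m) | Ratio to circular |
|---|---|---|---|---|---|---|---|
| 1 | $2D-l$ | 0.300 | $-0.165$ | $1.9\times10^{-3}$ | $5.1\times10^{-5}$ | $5.1\times10^{-5}$ | 38 |
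| 2 | $2D$ | 0.720 | $1$ | $2.1\times10^{-3}$ | $2.1\times10^{-3}$ | $2.1\times10^{-3}$ | 1 |
| 3 | $2D+l$ | 1.141 | $5.49\times10^{-2}$ | $4.7\times10^{-5}$ | $9.3\times10^{-6}$ | $9.3\times10^{-6}$ | 5.1 |
| 4 | $4D$ | 1.504 | $3.67\times10^{-3}$ | $1.8\times10^{-6}$ | $5.0\times10^{-8}$ | $4.9\times10^{-8}$ | 37 |
| 5 | $4D+l$ | 1.924 | $4.41\times10^{-4}$ | $1.3\times10^{-7}$ | $2.9\times10^{-10}$ | $2.9\times10^{-10}$ | 460 |
| 6 | $4D+2l$ | 2.344 | $4.15\times10^{-5}$ | $8.5\times10^{-9}$ | $1.8\times10^{-12}$ | $1.8\times10^{-12}$ | $4.7\times10^3$ |
| 7 | $6D+l$ | 2.708 | $4.19\times10^{-6}$ | $6.4\times10^{-10}$ | $1.1\times10^{-14}$ | – | $5.6\times10^4$ |
| 8 | $6D+2l$ | 3.128 | $5.26\times10^{-7}$ | $6.1\times10^{-11}$ | $7.5\times10^{-17}$ | – | $8\times10^5$ |

The circular limit of (23) reproduces all six amplitudes of [1]. The differences in Table 1 are therefore due entirely to the lunar motion. The 30% uncertainty in [1] was estimated by varying the geometrical parameters of the circular model, a procedure that cannot generate the new lines.

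## 5. Accuracy and other perturbations

Equations (14), (15) and (21) are asymptotic statements within Hill's model. We have not derived numerical bounds on their remainders at the actual lunar parameters.

Hill's numerical coefficients indicate the size of the omitted terms [8]:

$$a_1/a_0=1.516\times10^{-3},\qquad a_2/a_0=5.879\times10^{-6},\qquad a_3/a_0=3.003\times10^{-8}.$$

For $\xi=0$ they give $3.03\times10^{-3}$ and $1.41\times10^{-5}$ for the fourth and sixth harmonics of $u^2$. Equation (16) gives $2.45\times10^{-3}$ and $0.98\times10^{-5}$. The ratio $a_3/a_2$, corrected for the power law in (18), suggests $\kappa\simeq0.092$, against $0.088$ from (17).

We therefore expect errors of some tens of per cent in the rows $N\ge4$ of Table 1. In these checks the leading order underestimates the signal, and the error is small compared with the ratios in the last column. The multipole $n=4$, included in (14) but omitted from the table, changes those rows by 2–3%. More accurate templates follow by inserting a tabulated lunar series in (2) or (4).

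Hill's model omits the solar parallax and the eccentricity $e'$ of the Earth's orbit. The latter modulates the solar tide on the Moon by $3e'\simeq5\%$ and adds weaker sidebands.

The Sun also acts on the EM quadrupole, and gives the barycentre an acceleration of order $(\mu_2/M)\,\omega_0^2a^2/R_0$. At the frequency $\omega$, the resulting signal is of relative order $(\omega_0/\omega)^2r_g/R_0$, below one per cent.

The rigid geometry is used only for the table, since (15) allows finite arms and a varying distance from the Earth. The planets enter through the reference trajectories. Their own spectra are not calculated here and must be subtracted in any use of the lunar lines.

## 6. Conclusions

We have obtained the leading amplitude of every lunar harmonic of the LISA arms from a single equation, (12). The result includes the lunar eccentricity and inclination, the solar tide on the Moon and all the EM multipoles, and it holds along drifting and flexing orbits. The spectrum falls by a factor $0.15$ per harmonic, twenty times the factor of the circular model. The first harmonic is almost as strong as the second, and the sixth is near 10 nm rather than 2 pm.

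This changes the prospects for the calibration proposed in [1]. As an illustration, take $L=2.5\times10^9$ m, which halves the amplitudes of Table 1. In the difference of two arms each listed line is multiplied by $\sqrt3$. Extrapolating the acceleration noise of [16] to these frequencies gives the displacement noise

$$S^{1/2}(f)=\frac{2\times3\times10^{-15}\ \mathrm{m\,s^{-2}\,Hz^{-1/2}}}{(2\pi f)^2}\;\frac{0.4\ \mathrm{mHz}}{f}.$$

A line of amplitude $h$, observed coherently for a time $T$, has signal-to-noise ratio $h\sqrt{T/S}$. For $T=4$ yr, the first four lines give about 8, 130, 11 and 1. The circular model gives 0.3, 130, 2 and 0.03.

The extrapolation lies far below the nominal band, and the actual noise may be higher. If it holds, the Moon provides detectable calibration lines in three harmonics, between 0.3 and 1.1 µHz, instead of one. They would test the frequency dependence of the instrument response as well as its scale.
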